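\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Karhunen--Lo\`eve basis]{The Karhunen--Lo\`eve basis is optimal\\ up to one coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gaussian random vector can be approximated by expanding it in an
orthonormal basis and keeping the $k$ largest coefficients of each
sample. Mallat and Zeitouni conjectured that the mean square error is
least for the Karhunen--Lo\`eve basis, the one that diagonalizes the
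covariance.

We prove the conjecture up to a single coefficient: for every
covariance, in finite or infinite dimensions, no basis does better with
$k$ coefficients than the Karhunen--Lo\`eve basis does with $k+1$. With
the same number of coefficients the loss is at most a factor $6$. Both
results come from a comparison between independent and arbitrarily
dependent normal variables, in which the numbers $1$ and $6$ are best
possible. We also prove the conjecture exactly when all but one of the
coefficients are kept.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a nonlinear relative of Schur's inequalities between
the diagonal and the eigenvalues of a positive operator. Applied to the
covariance of a random vector, those inequalities say that a basis of
eigenvectors is the best one when the coordinates to be kept are chosen
in advance. The conjecture of Mallat and Zeitouni \cite{MZ} asserts that
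for Gaussian vectors it is still the best when they are chosen after the
vector has been seen.

We do not prove the conjecture in full. We show that the least error
attainable with $k$ coefficients, over all orthonormal bases, lies
between the errors of the eigenvector basis with $k$ and with $k+1$
coefficients. Thus the number of coefficients needed to reach a given
accuracy can never be lowered by more than one through a change of
basis. There is no hypothesis on the dimension, on $k$, or on the
covariance. The corresponding comparison for normal variables with
arbitrary dependence is obtained in its sharp form.

The method starts from the treatment of the Schur inequalities by Arveson
and Kadison \cite{AK}. They replace sums of the largest eigenvalues by
integrals of the functions $(x-t)_+$, and then apply Jensen's
inequality to the conditional expectation onto a maximal abelian
subalgebra. We make that replacement for the squared coefficients of each
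sample, and apply Jensen's inequality to the covariance. In finite
dimensions the resulting threshold bound has already been used by Gao,
Ji and Liu \cite{GJL}; their paper and that of Litvak and Tikhomirov
\cite{LT} are the closest to this one. What is new here is a sharp
estimate of how much the threshold bound gives away.

\section{The Conjecture of Mallat and Zeitouni}

Let $X$ be a centered Gaussian vector in a separable real Hilbert space
$H$. Its covariance is a positive trace-class operator $A$, with
eigenvalue list $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$. An
orthonormal basis of eigenvectors of $A$ is called a
{\em Karhunen--Lo\`eve basis}. For a finite or summable sequence $z$ of
nonnegative numbers and $k=0,1,2,\dots$, put
$$
R_k(z)=\sum_j z_j-\max_{|S|\leq k}\sum_{j\in S}z_j .
$$
When $X$ is expanded in an orthonormal basis $e=(e_j)$ and the $k$
coefficients of largest modulus are kept, the mean square error is
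$$
\mathcal E_k(e)=\E\,R_k\big((\langle X,e_j\rangle^2)_j\big).
$$
Throughout, $g,g_1,g_2,\dots$ are independent standard normal variables.
For a summable list $d=(d_j)$ of nonnegative numbers we write
$$
\eps_k(d)=\E\,R_k\big((d_jg_j^2)_j\big),
$$
so that the error of a Karhunen--Lo\`eve basis is $\eps_k(\lambda)$.

\begin{conj}[Mallat--Zeitouni]\label{conj}
If $\dim H=n<\infty$, then $\mathcal E_k(e)\geq\eps_k(\lambda)$ for every
orthonormal basis $e$ and $1\leq k\leq n-1$.
\end{conj}

The case $k=1$ is proved in \cite{MZ} by means of \v Sid\'ak's
inequality. The general case would follow if the error could only
decrease when the coefficients are replaced with independent ones having
the same variances. That is false, by an example of van Handel with $n=3$
and $k=2$ which is recorded in \cite{LT}; see \cite{Ku} for recent work on
examples of this kind.

Two approximate versions are known. Litvak and Tikhomirov \cite{LT}
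showed that the comparison with independent coefficients holds up to an
absolute constant, whatever the dependence, and deduced that
$\eps_k(\lambda)\leq C\,\mathcal E_k(e)$. They do not determine the
constant. For $k=n-1$ the comparison had been proved with constant $6$ by
Gordon, Litvak, Sch\"utt and Werner \cite{GLSW}. Gao, Ji and Liu
\cite{GJL} consider instead the energy that is retained, and prove that
$$
\tr A-\mathcal E_k(e)\leq\big(1+O(k^{-1/2})\big)\,(\tr A-\eps_k(\lambda)).
$$
We will obtain $C=6$ in the first result and the factor $1+1/k$ in the
second. Our main inequality, $\mathcal E_k(e)\geq\eps_{k+1}(\lambda)$,
also shows that the {\em error} of the Karhunen--Lo\`eve basis is optimal
up to a factor $1+O(1/k)$ when the eigenvalues decay like a power.

Sections \ref{S:thr}--\ref{S:main} reduce these assertions to a theorem
about independent exponential variables, which is proved in Section
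\ref{S:exp}. Section \ref{S:sharp} shows that the comparison is sharp,
and Section \ref{S:last} proves Conjecture \ref{conj} for $k=n-1$.

\part{Gaussian vectors}

\section{Thresholds and the Schur inequalities}\label{S:thr}

For $t,x\geq0$ let $\psi_t(x)=\E\min(xg^2,t)$. As a function of $x$ this
is concave and increasing, and $0\leq\psi_t(x)\leq x$.

\begin{defn}
The {\em threshold bound} of a summable nonnegative list $d$ is
$$
\Theta_k(d)=\sup_{t\geq0}\Big(\sum_j\psi_t(d_j)-kt\Big),\qquad k=0,1,2,\dots.
$$
\end{defn}

Zero terms of $d$ affect neither $\Theta_k(d)$ nor $\eps_k(d)$. Suppose
that $d$ consists of $n$ positive terms and $1\leq k\leq n-1$. The function
$$
\nu(s)=\sum_{j=1}^n\PP\big(\sqrt{d_j}\,|g|\leq s\big)
$$
increases strictly and continuously from $0$ to $n$, and the expression
being maximized equals $\int_0^{\sqrt t}2s\,(n-k-\nu(s))\,ds$. So the
supremum is attained at $t=y^2$, where $\nu(y)=n-k$, and
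\begin{equation}\label{E:theta}
\Theta_k(d)=\int_0^y2s\,\big(n-k-\nu(s)\big)\,ds .
\end{equation}

\begin{prop}\label{P:thr}
Let $d$ be a summable nonnegative list.
\begin{enumerate}
\item[(i)] If $Y_j$ are centered normal variables with variances $d_j$,
having any joint distribution, then $\E\,R_k((Y_j^2)_j)\geq\Theta_k(d)$.
\item[(ii)] If $d$ consists of $n$ positive terms and $1\leq k\leq n-1$,
then equality holds in (i) for some joint distribution.
\item[(iii)] If $d$ is the diagonal, in an orthonormal basis, of a
positive trace-class operator with eigenvalue list $\lambda$, then
$\Theta_k(d)\geq\Theta_k(\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i): For $|S|\leq k$ and $t\geq0$ we have
$\sum_{j\notin S}z_j\geq\sum_j\min(z_j,t)-kt$. Hence
\begin{equation}\label{E:point}
R_k(z)\geq\sum_j\min(z_j,t)-kt .
\end{equation}
Put $z_j=Y_j^2$ and take expectations.

(ii): Equality holds in (\ref{E:point}) when exactly $k$ terms of $z$
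exceed $t$. With $y$ as in (\ref{E:theta}), the numbers
$\PP(\sqrt{d_j}\,|g|>y)$ lie in $(0,1)$ and add up to $k$. We use
systematic sampling \cite{Ma}. Cut $[0,k)$ into consecutive half-open
intervals $I_j$ having these lengths, and let $U$ be uniform on $[0,1)$.
The set $U+\mathbb Z$ meets exactly $k$ of the intervals, and it meets
$I_j$ with probability $|I_j|$. Given $U$, draw $Y_j$ from the law of
$\sqrt{d_j}\,g$ conditioned to have modulus $>y$ if $I_j$ is met, and
modulus $\leq y$ if it is not. These variables have the required laws, and
equality holds almost surely in (\ref{E:point}) for $t=y^2$.

(iii): This is the type $I$ form of \cite[Proposition 7.1]{AK}. Write
$d_j=\langle Ae_j,e_j\rangle$, and let $(f_i)$ be an orthonormal basis of
eigenvectors of $A$ with eigenvalues $\kappa_i$. Apart from zeros, the
$\kappa_i$ are the terms of $\lambda$. Jensen's inequality gives
$$
\psi_t(d_j)=\psi_t\Big(\sum_i\langle f_i,e_j\rangle^2\kappa_i\Big)
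\geq\sum_i\langle f_i,e_j\rangle^2\,\psi_t(\kappa_i).
$$
All terms are nonnegative, so summation over $j$ yields
$\sum_j\psi_t(d_j)\geq\sum_i\psi_t(\lambda_i)$ for every $t$.
\end{proof}

\section{Optimality up to one coefficient}\label{S:main}

Our main result is the following.

\begin{thm}\label{T:main}
Let $X$ be a centered Gaussian vector in a separable real Hilbert space,
whose covariance has eigenvalue list $\lambda$. For every orthonormal
basis $e$ and every $k\geq0$,
$$
\mathcal E_k(e)\geq\eps_{k+1}(\lambda)\qquad\text{and}\qquad
\mathcal E_k(e)\geq\tfrac16\,\eps_k(\lambda).
$$
\end{thm}

It rests on an assertion in which no basis appears.

\begin{thm}\label{T:comp}
For every summable nonnegative list $d$ and every $k\geq0$,
\begin{equation}\label{E:comp}
\eps_{k+1}(d)\leq\Theta_k(d)\leq\eps_k(d)\leq6\,\Theta_k(d).
\end{equation}
\end{thm}

To prove this we compare the variables $\sqrt{d_j}\,|g_j|$ with
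exponential ones, as is customary in reliability theory \cite{BP}. Let
$a=(a_1,\dots,a_n)$ be a list of positive numbers, let
$\xi_1,\dots,\xi_n$ be independent with $\PP(\xi_i>s)=e^{-a_is}$, and let
$\xi_{(1)}\leq\cdots\leq\xi_{(n)}$ be their increasing rearrangement. The
expected number of the $\xi_i$ in $[0,s]$ is
$$
\mu(s)=\sum_{i=1}^n(1-e^{-a_is}).
$$
For $p=1,2$, an integer $0\leq r\leq n$ and a real number $0\leq c<n$, put
\begin{equation}\label{E:WF}
W_p(a,r)=\E\sum_{j=1}^r\xi_{(j)}^p,\qquad
F_p(a,c)=\int_0^\infty ps^{p-1}\big(c-\mu(s)\big)_+\,ds .
\end{equation}
The following estimates are proved in Section \ref{S:exp}.

\begin{thm}\label{T:exp}
For every list $a$ of $n$ positive numbers,
\begin{enumerate}
\item[(i)] $W_2(a,r)\leq F_2(a,r+1)$ for $0\leq r\leq n-2$;
\item[(ii)] $W_2(a,r)\leq6F_2(a,r)$ for $0\leq r\leq n-1$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:comp}]
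The middle inequality is Proposition \ref{P:thr}(i) for independent
variables. For the outer two we may truncate $d$. Indeed, deleting the
terms with $j>n$ does not increase $\Theta_k(d)$, and it changes
$\eps_k(d)$ and $\eps_{k+1}(d)$ by at most $\sum_{j>n}d_j$. So assume that
$d$ consists of $n$ positive terms. If $k\geq n$ all the quantities in
(\ref{E:comp}) vanish, and if $k=0$ then
$\Theta_0(d)=\eps_0(d)=\sum d_j$. Thus let $1\leq k\leq n-1$, put $m=n-k$,
and let $\nu$ and $y$ be as in (\ref{E:theta}).

Define $a_i>0$ by $e^{-a_iy}=\PP(\sqrt{d_i}\,|g|>y)$, so that
$\mu(y)=\nu(y)=m$. The function $s\mapsto\log\PP(\sqrt{d_i}\,|g|>s)$ is
concave on $[0,\infty)$ and agrees with $-a_is$ at $s=0$ and $s=y$.
Therefore
\begin{equation}\label{E:cross}
\PP(\sqrt{d_i}\,|g|\leq s)\leq\PP(\xi_i\leq s),\qquad 0\leq s\leq y,
\end{equation}
and the opposite inequality holds for $s\geq y$. Let $M_s$ be the number
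of indices with $\sqrt{d_i}\,|g_i|\leq s$, and let $M_s'$ be the number
with $\xi_i\leq s$. Both are sums of independent indicators, so $M_s$ is
stochastically smaller than $M'_s$ for $s\leq y$ and stochastically
larger for $s\geq y$.

For $0\leq r\leq n$, the sum of the $r$ smallest of the numbers
$d_ig_i^2$ is $\int_0^\infty2s\,(r-M_s)_+\,ds$. Since $\E M_s=\nu(s)$ and
$(r-M)_+-(m-M)=(M-r)_++r-m$, formula (\ref{E:theta}) gives
\begin{align*}
\eps_{n-r}(d)-\Theta_k(d)=(r-m)y^2&+\int_0^y2s\,\E(M_s-r)_+\,ds\\
&+\int_y^\infty2s\,\E(r-M_s)_+\,ds .
\end{align*}
The same formula with $M'_s$ in place of $M_s$ represents
$W_2(a,r)-F_2(a,m)$, and that replacement can only increase each of the
two integrals. Hence
$$
\eps_{n-r}(d)-\Theta_k(d)\leq W_2(a,r)-F_2(a,m).
$$
For $r=m-1$ the right side is at most $0$ by Theorem \ref{T:exp}(i), which
proves the first inequality. For $r=m$ it is at most $5F_2(a,m)$ by
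Theorem \ref{T:exp}(ii). By (\ref{E:cross}) we have $\nu\leq\mu$ on
$[0,y]$, so $F_2(a,m)\leq\Theta_k(d)$, and the last inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The coefficient $\langle X,e_j\rangle$ is normal with variance
$d_j=\langle Ae_j,e_j\rangle$. Parts (i) and (iii) of Proposition
\ref{P:thr} give $\mathcal E_k(e)\geq\Theta_k(d)\geq\Theta_k(\lambda)$.
Now apply Theorem \ref{T:comp} to the list $\lambda$.
\end{proof}

The additional coefficient can be traded for a factor that tends to $1$.

\begin{cor}
For every orthonormal basis $e$ and every $k\geq1$:
\begin{enumerate}
\item[(i)] $\tr A-\mathcal E_k(e)\leq(1+1/k)\,(\tr A-\eps_k(\lambda))$.
\item[(ii)] If there is $\gamma>0$ such that
$\lambda_{2j}\geq\gamma\lambda_j$ for all $j$, then
$$
\mathcal E_k(e)\geq\Big(1-\frac6{\gamma k}\Big)\,\eps_k(\lambda).
$$
\end{enumerate}
\end{cor}

\begin{proof}
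(i): The sum of the $k+1$ largest terms of a nonnegative sequence is at
most $1+1/k$ times the sum of the $k$ largest. Combine this with
$\mathcal E_k(e)\geq\eps_{k+1}(\lambda)$.

(ii): We omit $\lambda$ from the notation. Since
$\lambda_{2i-1}\geq\lambda_{2i}\geq\gamma\lambda_i$ and
$\psi_{\gamma t}(\gamma x)=\gamma\psi_t(x)$, we have
$\Theta_{2j}\geq2\gamma\,\Theta_j$. For $j=\lceil k/2\rceil$, Theorem
\ref{T:comp} therefore gives
$$
\eps_k\geq\eps_{2j}\geq\Theta_{2j}\geq2\gamma\,\Theta_j\geq\gamma\,\eps_j/3 .
$$
The difference $\eps_i-\eps_{i+1}$ is the expectation of the $(i+1)$st
largest squared coefficient, so it decreases with $i$. Hence
$\eps_k-\eps_{k+1}\leq\eps_j/(k-j+1)\leq2\eps_j/k\leq6\eps_k/(\gamma k)$.
\end{proof}

For Brownian motion in $L^2[0,1]$, where
$\lambda_j=\pi^{-2}(j-\frac12)^{-2}$, part (ii) applies with $\gamma=1/9$.

\part{Order statistics}

It remains to prove Theorem \ref{T:exp}. After doing so we determine the
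limits of the threshold method, and treat one case of the conjecture by
a different argument.

\section{Proof of the exponential estimates}\label{S:exp}

The quantities $W_p$ of (\ref{E:WF}) satisfy an exact recursion. We will
show that the $F_p$ satisfy the same recursion with a defect, and that the
defect is paid for by shifting $c$ by $p/2$. Write
$\alpha=a_1+\cdots+a_n$, let $a^i$ be the list obtained from $a$ by
deleting $a_i$, and set $W_0(a,r)=r$ and $F_0(a,c)=c$. The first lemma
expresses the lack of memory of the exponential law, as in R\'enyi's
representation of order statistics \cite{Re}.

\begin{lem}\label{L:W}
For $p=1,2$ and $1\leq r\leq n$,
\begin{equation}\label{E:W}
\alpha W_p(a,r)=p\,W_{p-1}(a,r)+\sum_ia_iW_p(a^i,r-1).
\end{equation}
\end{lem}

\begin{proof}
For $x\in[0,\infty)^n$ let $h_p(x)$ be the sum of the $p$th powers of the
$r$ smallest coordinates, and let $h_0=r$. The function $h_p$ is locally
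Lipschitz and of polynomial growth, so integration by parts in the $i$th
variable gives
$$
\E\,\partial_ih_p(\xi)=a_i\,\E\,h_p(\xi)-a_i\,\E\big(h_p(\xi)|_{\xi_i=0}\big)
=a_iW_p(a,r)-a_iW_p(a^i,r-1).
$$
Sum over $i$, noting that $\sum_i\partial_ih_p=p\,h_{p-1}$ wherever the
coordinates are distinct.
\end{proof}

Now let $1\leq c<n$, let $y$ be the solution of $\mu(y)=c$, and define
$$
G_p(a,c)=\sum_ia_i\int_0^yps^{p-1}\big(e^{-a_is}+\mu(s)-c\big)_+\,ds,
\qquad p=1,2 .
$$

\begin{lem}\label{L:F}
For $p=1,2$ and $1\leq c<n$,
\begin{equation}\label{E:F}
\sum_ia_iF_p(a^i,c-1)=\alpha F_p(a,c)-p\,F_{p-1}(a,c)+G_p(a,c).
\end{equation}
\end{lem}

\begin{proof}
Passing from $(a,c)$ to $(a^i,c-1)$ replaces $c-\mu(s)$ with
$c-\mu(s)-e^{-a_is}$, which is negative for $s\geq y$. Using
$x_+=x+(-x)_+$ on $[0,y]$, we find
\begin{align*}
F_p(a^i,c-1)=F_p(a,c)&-\int_0^yps^{p-1}e^{-a_is}\,ds\\
&+\int_0^yps^{p-1}\big(e^{-a_is}+\mu(s)-c\big)_+\,ds .
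\end{align*}
Multiply by $a_i$ and sum. The first integrals add up to
$\int_0^yps^{p-1}\mu'(s)\,ds$. This is $c$ when $p=1$, and it is
$2\int_0^y(c-\mu(s))\,ds=2F_1(a,c)$ when $p=2$.
\end{proof}

The main step is to estimate the defect.

\begin{lem}\label{L:G}
For $1\leq c<n$ we have
\begin{enumerate}
\item[(i)] $G_1(a,c)\leq\frac12$;
\item[(ii)] $G_2(a,c)\leq2F_1(a,c)-2F_1(a,c-\frac12)$;
\item[(iii)] $G_2(a,c)\leq\frac43F_1(a,c)$, if $c$ is an integer.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $a$ with $ya$ leaves $G_1$ unchanged and divides $G_2$ and $F_1$
by $y$, so we may assume that $y=1$. Put
$$
u_i=e^{-a_i},\qquad b_i=a_iu_i,\qquad\rho=\sum_ib_i=\mu'(1).
$$
The function
$e^{-a_is}+\mu(s)-c=1-c+\sum_{j\neq i}(1-e^{-a_js})$ is concave. At $s=1$
it has value $u_i$ and derivative $\rho-b_i$, so its value at $s=1-x$ is
at most $u_i(1-\rho_ix)$, where
$$
\rho_i=\frac{\rho-b_i}{u_i}=\rho e^{a_i}-a_i\geq0 .
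$$
If $\rho\geq1$ then $\rho_i\geq\rho(1+a_i)-a_i\geq\rho$. In every case
$\rho e^{a_i}\geq1+a_i+\log\rho$, so that
$\rho_i\geq1+\log\rho\geq2-1/\rho$. Thus $\rho_i\geq\sigma$ for all $i$,
with $\sigma$ as in the table below, and
$$
G_p(a,c)\leq B_p:=\rho\int_0^1p(1-x)^{p-1}(1-\sigma x)_+\,dx .
$$
On the other hand, concavity of $\mu$ gives $c-\mu(1-x)\geq\rho x$, hence
\begin{align*}
2F_1(a,c)-2F_1(a,c-\tfrac12)&=2\int_0^1\min\big(\tfrac12,\,c-\mu(s)\big)\,ds\\
&\geq D:=\int_0^1\min(1,2\rho x)\,dx .
\end{align*}
These integrals have the following values.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
 &\sigma&B_1&B_2&D\\ \hline
\rho\leq\frac12&0&\rho&\rho&\rho\\
\frac12\leq\rho\leq1&2-\frac1\rho&\frac12&\frac{\rho+1}3&1-\frac1{4\rho}\\
\rho\geq1&\rho&\frac12&1-\frac1{3\rho}&1-\frac1{4\rho}
\end{array}
$$
This proves (i). It also proves (ii), since in the middle row the
inequality $B_2\leq D$ is equivalent to $(2\rho-1)(2\rho-3)\leq0$.

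(iii): In each row of the table $3B_2\leq\min(\rho+1,3\rho)$. So it is
enough to show that $4F_1(a,c)$ is at least one of the numbers $\rho+1$ and
$3\rho$. Put
$$
\theta_i=\frac{e^{a_i}-1-a_i}{a_i^2}\geq\frac12+\frac{a_i}6+\frac{a_i^2}{24}.
$$
Then
$$
F_1(a,c)=\sum_i\int_0^1(e^{-a_is}-u_i)\,ds=\sum_ib_i\theta_i,
\qquad 1-u_i=b_i(1+a_i\theta_i).
$$
Let $I=\{i:a_i\leq2\}$ and $J=\{i:a_i>2\}$. Since $\sum_i(1-u_i)=c$, the
number
$$
N=\sum_{i\in I}(1-u_i)-\sum_{i\in J}u_i=c-|J|
$$
is an integer.

Suppose that $N\geq1$. For $i\in I$ we have
$(4-a_i)\theta_i\geq2+a_i/6-a_i^3/24\geq2$, that is,
$4\theta_i-1\geq1+a_i\theta_i$. For $i\in J$ we have $4\theta_i-1\geq0$.
Therefore
$$
4F_1(a,c)-\rho=\sum_ib_i(4\theta_i-1)\geq\sum_{i\in I}(1-u_i)\geq1 .
$$
Suppose instead that $N\leq0$. Then
$$
\sum_{i\in I}b_i\leq\sum_{i\in I}(1-u_i)\leq\sum_{i\in J}u_i\leq\sum_{i\in J}b_i .
$$
Since $\theta_i\geq\frac12$ on $I$ and $\theta_i\geq1$ on $J$, it follows that
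$4F_1(a,c)-3\rho\geq\sum_Jb_i-\sum_Ib_i\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exp}]
We prove four inequalities in turn. Each is proved by induction on $r$,
for all $n$ and $a$ at once, and each is trivial for $r=0$. For $r\geq1$ we
insert the induction hypothesis for the lists $a^i$ into (\ref{E:W}), and
then apply (\ref{E:F}).

(i): We claim first that
\begin{equation}\label{E:half}
W_1(a,r)\leq F_1(a,r+\tfrac12),\qquad0\leq r\leq n-1 .
\end{equation}
With $c=r+\frac12$, Lemma \ref{L:G}(i) gives
\begin{align*}
\alpha W_1(a,r)&\leq r+\sum_ia_iF_1(a^i,c-1)\\
&=\alpha F_1(a,c)-\tfrac12+G_1(a,c)\leq\alpha F_1(a,c),
\end{align*}
as claimed. Next let $1\leq r\leq n-2$ and $c=r+1$. By (\ref{E:half}) and
Lemma \ref{L:G}(ii),
\begin{align*}
\alpha W_2(a,r)&\leq2F_1(a,c-\tfrac12)+\sum_ia_iF_2(a^i,c-1)\\
&=\alpha F_2(a,c)+2F_1(a,c-\tfrac12)-2F_1(a,c)+G_2(a,c)\leq\alpha F_2(a,c).
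\end{align*}

(ii): We claim first that $W_1(a,r)\leq2F_1(a,r)$ for $0\leq r\leq n-1$.
Indeed, for $r\geq1$,
$$
\alpha W_1(a,r)\leq r+2\big(\alpha F_1(a,r)-r+G_1(a,r)\big)\leq2\alpha F_1(a,r)
$$
by Lemma \ref{L:G}(i). Using this and Lemma \ref{L:G}(iii), we obtain
\begin{align*}
\alpha W_2(a,r)&\leq4F_1(a,r)+6\big(\alpha F_2(a,r)-2F_1(a,r)+G_2(a,r)\big)\\
&\leq6\alpha F_2(a,r),
\end{align*}
which completes the induction.
\end{proof}

\section{Sharpness of the comparison}\label{S:sharp}

We can now identify the best constants in the comparison of Litvak and
Tikhomirov for squares of normal variables. In particular, it does not
suffice there to use the additional coefficient with some fixed
probability less than one.

\begin{thm}\label{T:sharp}
Let $C>0$ and $0\leq\omega\leq1$, and consider the inequalities
\begin{align}
\eps_k(d)&\leq C\;\E\,R_k\big((Y_j^2)_j\big),\label{E:s1}\\
(1-\omega)\,\eps_k(d)+\omega\,\eps_{k+1}(d)&\leq\E\,R_k\big((Y_j^2)_j\big).\label{E:s2}
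\end{align}
The first holds for all $k$ and all finite families of centered normal
variables $Y_j$, with variances $d_j$ and arbitrary joint distribution, if
and only if $C\geq6$. The second holds in that generality if and only if
$\omega=1$.
\end{thm}

\begin{proof}
Sufficiency follows from Proposition \ref{P:thr}(i) and Theorem
\ref{T:comp}. For necessity, fix $m\geq1$, let $d$ consist of $n>m$ ones,
and let $k=n-m$. By Proposition \ref{P:thr}(ii) we can arrange that
$\E\,R_k((Y_j^2)_j)=\Theta_k(d)$.

In the notation of the proof of Theorem \ref{T:comp}, substitute
$s=\sqrt{\pi/2}\,v/n$ and let $n\to\infty$. Then $\nu(s)\to v$ locally
uniformly in $v$, and $M_s$ converges in law to a Poisson variable $P_v$
with mean $v$. Formula (\ref{E:theta}) and Fatou's lemma give
\begin{align*}
\lim_{n\to\infty}\frac{2n^2}\pi\,\Theta_{n-m}(d)&=\int_0^m2v(m-v)\,dv=\frac{m^3}3,\\
\liminf_{n\to\infty}\frac{2n^2}\pi\,\eps_{n-r}(d)&\geq\int_0^\infty2v\,\E(r-P_v)_+\,dv
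=\frac{r(r+1)(r+2)}3 .
\end{align*}
Taking $m=r=1$ shows that (\ref{E:s1}) requires $C\geq6$. Taking $r=m$ and
$r=m-1$ shows that (\ref{E:s2}) requires
$m(m+1)(m+2-3\omega)\leq m^3$. This says that
$\omega\geq(3m+2)/(3m+3)$, and $m$ is arbitrary.
\end{proof}

The extremal variables above are not jointly Gaussian. Thus any argument
that removes the additional coefficient from Theorem \ref{T:main} must use
more than the individual distributions of the coefficients.

\section{Discarding a single coefficient}\label{S:last}

When $k=n-1$, which is the setting of van Handel's example, the joint
distribution can be brought in through conditional variances. The Schur
inequalities are then replaced by their multiplicative counterpart, due to
Weyl \cite{We}: for an invertible matrix, the logarithms of the moduli of
the eigenvalues are majorized by the logarithms of the singular values.

\begin{thm}
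Let $\dim H=n<\infty$. For every orthonormal basis $e$ and every $s>0$,
\begin{equation}\label{E:min}
\PP\Big(\min_j|\langle X,e_j\rangle|>s\Big)\geq
\PP\Big(\min_j\sqrt{\lambda_j}\,|g_j|>s\Big).
\end{equation}
Consequently Conjecture \ref{conj} holds for $k=n-1$.
\end{thm}

\begin{proof}
If $A$ is singular the right side vanishes, so assume that it is
invertible. Write the matrix of $A$ in the basis $e$ as $LL^T$, where $L$
is lower triangular with positive diagonal entries $\ell_1,\dots,\ell_n$.
The vector of coefficients of $X$ has the same law as
$Y=L(g_1,\dots,g_n)^T$. Given $g_1,\dots,g_{j-1}$, the variables
$Y_1,\dots,Y_{j-1}$ are determined and $Y_j$ is normal with variance
$\ell_j^2$. Among normal laws with a given variance, the centered one
assigns the largest mass to $[-s,s]$. Writing $Q(x)=\PP(|g|>x)$, we
conclude that
$$
\PP\Big(\min_j|Y_j|>s\Big)\geq\prod_{j=1}^nQ(s/\ell_j).
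$$
Since $\log Q$ is concave and decreasing on $[0,\infty)$, the function
$\phi(x)=\log Q(se^{-x})$ is concave on $\mathbb R$. The matrix $L$ has
eigenvalues $\ell_j$ and singular values $\sqrt{\lambda_j}$. By Weyl's
theorem and the majorization inequality for concave functions \cite{HLP},
$$
\sum_j\phi(\log\ell_j)\geq\sum_j\phi\big(\log\sqrt{\lambda_j}\big),
$$
and (\ref{E:min}) follows. Finally $R_{n-1}(z)=\min_jz_j$, so integrating
(\ref{E:min}) against $2s\,ds$ gives
$\mathcal E_{n-1}(e)\geq\eps_{n-1}(\lambda)$.
\end{proof}

Together with the case $k=1$ from \cite{MZ}, this proves the conjecture
in dimension three. In general we have shown that
$$
\eps_{k+1}(\lambda)\leq\inf_e\mathcal E_k(e)\leq\eps_k(\lambda),
$$
and the following part of the conjecture is left open.
\vskip0.1in
{\bf Problem.} Is the infimum equal to the upper end of this interval when
$2\leq k\leq n-2$?
\vskip0.1in

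\end{document}
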